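\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wS}{\widehat S}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\wt}{\operatorname{wt}}
\DeclareMathOperator*{\osc}{osc}

\title[$\Phi$-variation of directed geodesics]
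{On the $\boldsymbol\Phi$-variation of geodesics in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact variation of geodesics in the directed landscape, the
scaling limit of last passage percolation. On every interval $[a,b]$ interior to
its time span, a geodesic has limiting $\Phi$-variation $\sqrt2\,(b-a)$ for
$\Phi(x)=x^{3/2}(\log\log 1/x)^{-1/2}$, and its weight function has limiting
$\Psi$-variation $\frac{9+6\sqrt3}{8}(b-a)$ for
$\Psi(x)=x^{3}(\log\log 1/x)^{-2}$. Both gauges are optimal, and the result holds
for all geodesics at once. We also prove a joint law of the iterated logarithm
for position and weight, with an explicit limit set. It shows that the largest
fluctuations of the weight are losses, although geodesics maximize weight.
\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{sec1}

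Given an increasing function $\Phi:\R_+\to\R_+$ with $\Phi(0)=0$, a function
$f:[a,b]\to\R$ and a partition $P=\{a=u_0<\dots<u_n=b\}$ of mesh $|P|$, write
$v_\Phi(f,P)=\sum_i\Phi(|f(u_i)-f(u_{i-1})|)$. The \emph{$\Phi$-variation} and
the \emph{limiting $\Phi$-variation} of $f$ are
\[
\cV_\Phi(f;[a,b])=\sup_P v_\Phi(f,P),\qquad
\cV^*_\Phi(f;[a,b])=\lim_{\delta\to0}\ \sup_{|P|\le\delta}v_\Phi(f,P).
\]
Throughout, $\LL(h)=\log\log(e^e\vee h^{-1})$ for $h>0$.

The exact variation problem for a random path asks for a gauge $\Phi$ that makes
$\cV^*_\Phi$ positive and finite, and for the resulting value. For Brownian
motion it was solved by Taylor \cite{Taylor}: the gauge is $x^2/\LL(x)$ and the
value is $2(b-a)$. Gaussian extensions are due to Kawada and K\^ono \cite{KK} and
to Dudley and Norvai\v sa \cite{DN}. Basse-O'Connor and Weber \cite{BW} solved the
problem for Hermite processes. Building on Jain and Monrad \cite{JM}, they sort
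the intervals of a partition by dyadic size and charge every unusually large
increment to an exceptional dyadic cell. The number of such cells does not depend
on the partition, and its mean is controlled by exponential moments alone. What
remains is governed by a law of the iterated logarithm. No independence or
Gaussianity enters this reduction, and we shall use it for the geodesics of the
Kardar--Parisi--Zhang universality class.

The \emph{directed landscape} of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a
random continuous function $\cL(x,s;y,t)$, $s<t$. It is the scaling limit of the
passage times from $(x,s)$ to $(y,t)$ in integrable last passage percolation
\cite{DOV,DV}, and it satisfies
\begin{equation}\label{comp}
\cL(x,s;z,u)=\max_{y\in\R}\big(\cL(x,s;y,t)+\cL(y,t;z,u)\big),\qquad s<t<u.
\end{equation}
A \emph{geodesic} is a continuous function $\pi$ on a compact interval such that
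$\cL(\pi(s),s;\pi(t),t)$ is an additive function of the interval $[s,t]$. Fix
$\bp=(x_-,t_-)$ and $\bq=(x_+,t_+)$ with $t_-<t_+$. Almost surely there is
exactly one geodesic $\Pi:[t_-,t_+]\to\R$ from $\bp$ to $\bq$. Its \emph{weight
function} is $W(t)=\cL(\bp;\Pi(t),t)$.

It is shown in \cite{DOV} that $\Pi$ admits the modulus of continuity
$h^{2/3}(\log 1/h)^{1/3}$. Dauvergne, Sarkar and Vir\'ag \cite{DSV} proved that,
along equally spaced partitions, the $3/2$-variation of $\Pi$ and the cubic
variation of $W$ converge to deterministic multiples of the elapsed time. This is
the counterpart of L\'evy's theorem on quadratic variation. As far as we know, the
counterparts of Taylor's theorem and of Khinchin's law of the iterated logarithm
at an interior time have remained open. We establish both.

\smallskip
For $(x,w)\in\R^2$ with $w\ge-x^2$ put
\begin{equation}\label{defJ}
r=\sqrt{w+x^2},\qquad \mu=(|x|-r)_+,\qquad
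J(x,w)=\tfrac43r^3+2\mu^2r+\tfrac23\mu^3,
\end{equation}
and put $J(x,w)=\infty$ if $w<-x^2$. The function $J$ has compact sublevel sets
and satisfies $J(\lambda x,\lambda^2w)=\lambda^3J(x,w)$ for $\lambda>0$. Let
$\cK=\{J\le1\}$. For $u<v$ and $h=v-u$ define
\[
N(u,v)=\Big(\frac{\Pi(v)-\Pi(u)}{h^{2/3}\LL(h)^{1/3}},\
\frac{W(v)-W(u)}{h^{1/3}\LL(h)^{2/3}}\Big).
\]

\begin{theorem}\label{thm-lil}
Let $t\in(t_-,t_+)$. With probability one, $N(u,v)$ remains bounded as $v-u\to0$
with $u\le t\le v$, and its set of limit points is $\cK$. The same holds if $u=t$
is imposed. In particular, almost surely,
\[
\limsup_{h\downarrow0}\frac{|\Pi(t+h)-\Pi(t)|}{h^{2/3}\LL(h)^{1/3}}=2^{1/3},
\]
\[
\limsup_{h\downarrow0}\frac{W(t+h)-W(t)}{h^{1/3}\LL(h)^{2/3}}=\Big(\frac34\Big)^{2/3},
\qquad
\liminf_{h\downarrow0}\frac{W(t+h)-W(t)}{h^{1/3}\LL(h)^{2/3}}
=-\Big(\frac{9+6\sqrt3}{8}\Big)^{1/3}.
\]
\end{theorem}

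The last two constants are approximately $0.83$ and $-1.34$. The large losses of
weight occur when the geodesic makes a fast sideways move, and they determine the
exact variation of $W$ in our main result.

\begin{theorem}\label{thm-var}
Let $\Phi(x)=x^{3/2}\LL(x)^{-1/2}$ and $\Psi(x)=x^3\LL(x)^{-2}$ for $x>0$, with
$\Phi(0)=\Psi(0)=0$. With probability one, for all $t_-<a<b<t_+$,
\begin{equation}\label{main}
\cV^*_\Phi(\Pi;[a,b])=\sqrt2\,(b-a),\qquad
\cV^*_\Psi(W;[a,b])=\frac{9+6\sqrt3}{8}\,(b-a).
\end{equation}
Consequently $\cV_\Phi(\Pi;[a,b])<\infty$, whereas
$\cV_{\tilde\Phi}(\Pi;[a,b])=\infty$ whenever $\tilde\Phi(x)/\Phi(x)\to\infty$ as
$x\to0$. The same statements hold for $W$ and $\Psi$.
\end{theorem}

The endpoints need not be fixed in advance.

\begin{corollary}\label{cor-all}
With probability one, \eqref{main} holds for every geodesic of $\cL$, its weight
function, and every interval $[a,b]$ in the interior of its time span.
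\end{corollary}

\begin{remark}\label{rem-const}
The constants above are the extreme coordinates of $\cK$. By homogeneity they are
found by minimizing $J$ on three lines.

If $|x|=1$ and $r\le1$, then $r=1-\mu$ and the derivative of $J$ in $\mu$ is
$4(1-\mu)(2\mu-1)$. The minimum is $1/2$, attained at $\mu=1/2$, while $r>1$
gives $J>4/3$. Hence $\max_\cK|x|=2^{1/3}$.

If $w=1$, then $J\ge4/3$, with equality at $x=0$. Hence $\max_\cK w=(3/4)^{2/3}$.

If $w=-1$, then $\mu^2+2\mu r=1$, and with $u=r/\mu\ge0$ we get
\[
J=\frac{4u^3+6u+2}{3(1+2u)^{3/2}}.
\]
The derivative has the sign of $u(2u^2+2u-1)$. The minimum is therefore attained
at $u=(\sqrt3-1)/2$ and equals $2(\sqrt3-1)3^{-3/4}$, a number whose inverse
square is $(9+6\sqrt3)/8$. Hence $\min_\cK w=-((9+6\sqrt3)/8)^{1/3}$.
\end{remark}

Besides the counting argument of \cite{BW}, we borrow two ideas. As in
\cite{DSV}, an increment of $\Pi$ is described by a maximization problem with
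locally Brownian boundary data. From Das, Dauvergne and Vir\'ag \cite{DDV} we take
the description of large deviations of $\cL$ by planted paths. Two things have to
be added. The first is a matching pair of bounds: Gaussian estimates for the
boundary data on one side, and an explicit planted path on the other, both giving
$J$. The second is a substitute for independent increments. We predict the position
of $\Pi$ from the landscape outside a short time interval, and show that a planted
path at the predicted position captures the geodesic. These trials are exactly
independent at different scales.

We mention some neighbouring work. Moduli of continuity in Poissonian last
passage percolation were obtained by Hammond and Sarkar \cite{HS}. Sharp tail
exponents for the position of a geodesic at a given time appear in \cite{AB,DDV}.
Holden and Yuan \cite{HY} found the Taylor gauge of SLE. The behaviour of a
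geodesic at its starting point is a separate question, for which see Tassopoulos
and Sarkar \cite{TS}. Our results concern interior times only, and we do not
determine the constant in the uniform modulus of continuity.

\smallskip
Section~\ref{sec2} contains the proof of Theorem~\ref{thm-lil}.
Theorem~\ref{thm-var} and Corollary~\ref{cor-all} are derived from it in
Section~\ref{sec3}. A decoupling estimate is deferred to the Appendix.

\section{Proof of Theorem~\ref{thm-lil}.}\label{sec2}

\subsection{Preliminaries.}
We use the following known results.

\smallskip\noindent
(P1) \cite{DOV} The restrictions of $\cL$ to time intervals with disjoint
interiors are independent. The law of $\cL$ is invariant under translations of
space and time, under reflection of space, under reversal of time, and under the
scaling $\cL\mapsto\lambda^{-1}\cL(\lambda^2x,\lambda^3s;\lambda^2y,\lambda^3t)$.
If $S(x,y)=\cL(x,0;y,1)$, then $\wS(x,y)=S(x,y)+(x-y)^2$ is a stationary field on
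$\R^2$ with GUE Tracy--Widom marginals. By \cite{RRV}, as $\lambda\to\infty$,
\[
\P(\wS(0,0)>\lambda)=e^{-(4/3+o(1))\lambda^{3/2}},\qquad
\P(\wS(0,0)<-\lambda)=e^{-(1/12+o(1))\lambda^{3}}.
\]

\noindent
(P2) \cite{Dau} On any compact interval, the law of the increments of
$y\mapsto S(0,y)$ has a bounded density with respect to the law of the increments
of a Brownian motion of variance $2$.

\smallskip\noindent
(P3) \cite{DOV} The geodesic $\pi$ from $(0,0)$ to $(0,1)$ satisfies
$\P(\sup|\pi|\ge\lambda)\le Ce^{-c\lambda^3}$.

\smallskip\noindent
(P4) \cite{DDV} Let $\gamma$ be a Lipschitz function on a compact interval $I$,
and let $\rho:I\to\R_+$ be bounded and measurable. For an absolutely continuous
$\pi$ on $[s,t]\subset I$ set
\[
\wt(\pi)=\int_s^t\big(\rho(u)\mathbf 1_{\{\pi(u)=\gamma(u)\}}-\pi'(u)^2\big)\dd u,
\qquad D(x,s;y,t)=\sup_{\pi(s)=x,\ \pi(t)=y}\wt(\pi).
\]
Then $D$ is continuous. Put
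$\cL^\sigma(x,s;y,t)=\sigma^{-2}\cL(\sigma x,s;\sigma y,t)$. For every $\delta>0$
and every compact set $\mathcal U$ of quadruples $(x,s;y,t)$ with $s<t$ in $I$,
\[
\liminf_{\sigma\to\infty}\sigma^{-3}\log
\P\Big(\sup_{\mathcal U}|\cL^\sigma-D|<\delta\Big)\ge-\frac43\int_I\rho^{3/2}\dd u .
\]
This is the lower bound in the large deviation principle of \cite{DDV}, in the
case of a single planted path.

\smallskip\noindent
(P5) (Chaining; see \cite[Section 2.1]{BW}.) Let $\xi$ be a continuous process on
an interval or a square $T$ of side $h$, and let $H\in(0,1]$, $\alpha>0$. If
$\P(|\xi(u)-\xi(v)|>\lambda|u-v|^H)\le Ce^{-c\lambda^\alpha}$ for all $u,v\in T$
and $\lambda>0$, then $\P(\osc_T\xi>\lambda h^H)\le C'e^{-c'\lambda^\alpha}$, where
$C',c'$ depend only on $C,c,H,\alpha$.

\smallskip
By (P1) and (P2), the increments of $\wS$ on a unit square satisfy the hypothesis
of (P5) with $H=1/2$ and $\alpha=2$. Its oscillation there has a Gaussian tail.
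Hence, uniformly over unit squares $T$,
\begin{equation}\label{sheet}
\P\Big(\sup_T\wS>\lambda\Big)\le e^{-(4/3+o(1))\lambda^{3/2}},\qquad
\P\Big(\inf_T\wS<-\lambda\Big)\le Ce^{-c\lambda^2}.
\end{equation}

For the rest of this section we fix $[a,b]\subset(t_-,t_+)$ and $M\ge1$, and let
$\Omega_M=\{\sup|\Pi|\le M\}$. As $\P(\Omega_M)\to1$, it is enough to prove almost
sure statements on $\Omega_M$. The constants $C,c>0$ may depend on $\bp,\bq,a,b,M$.

\subsection{Estimates for a single increment.}\label{sec-one}
For an interval $[s,s+\e]\subset[a,b]$ let $n=\lceil M\e^{-2/3}\rceil$ and
\begin{gather*}
F(x)=\e^{-1/3}\cL(\bp;\e^{2/3}x,s),\qquad G(y)=\e^{-1/3}\cL(\e^{2/3}y,s+\e;\bq),\\
S(x,y)=\e^{-1/3}\cL(\e^{2/3}x,s;\e^{2/3}y,s+\e).
\end{gather*}
These three processes are independent, and $S$ has the law described in (P1). Put
$Z=F+G$, let $z^*$ be the leftmost maximizer of $Z$ on $[-n,n]$, and let
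\[
U=\max_{x,y\in[-n,n]}\big(F(x)+S(x,y)+G(y)\big).
\]
We write $(X,Y)$ for a maximizer. An event involving $(X,Y)$ means that some
maximizer has the stated property. On $\Omega_M$ the pair
$\e^{-2/3}(\Pi(s),\Pi(s+\e))$ is a maximizer, and for this pair
$S(X,Y)=\e^{-1/3}(W(s+\e)-W(s))$.

Let $\Q$ be the law under which $F$ and $G$ are two-sided Brownian motions of
variance $2$, the law of $S$ is unchanged, and $F,G,S$ are independent. By (P1)
and (P2),
\begin{equation}\label{PQ}
\P(A)\le C\,\Q(A)
\end{equation}
for every event $A$ determined by $S$ and the increments of $F,G$ on $[-2n,2n]$.
The constant does not depend on $s$ or $\e$.

The first lemma shows that the surroundings of the random point $X$ are hardly
more irregular than those of a fixed point. For $\ell\ge2$ and $j\in\Z$ let
\[
\Delta_j=\osc_{[j-\ell,j+\ell]}F+\osc_{[j-\ell,j+\ell]}G
+2\sup_{[j-\ell,j+\ell]^2}|\wS| .
\]
By \eqref{sheet}, for $\lambda>0$ and $k\ge2$,
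\begin{equation}\label{Delta}
\Q(\Delta_0\ge\lambda)\le C\ell^2\big(e^{-c\lambda^2/\ell}+e^{-c\lambda^{3/2}}\big),
\qquad \|\Delta_0\|_{L^k(\Q)}\le C_k\,\ell .
\end{equation}

\begin{lemma}\label{lem-sample}
Let $\ell\ge2$, $\sigma\ge1$ and $0<\theta<1$. Let $A_0$ be an event determined by
$S$ and the increments of $F,G$ on $[-\ell,\ell]$, and let $A_j$ be its spatial
translate by $j$. Then, uniformly in $n$, both
\[
\Q\big(|Y-X|\le\ell-1,\ A_{\lfloor X\rfloor}\big)\qquad\text{and}\qquad
\Q\big(A_{\lfloor z^*\rfloor}\big)
\]
are at most $C_\theta(\ell+\sigma^2)^2\,\Q(A_0)^{1-\theta}+Ce^{-c\sigma^4}$.
\end{lemma}

\begin{proof}
Since $z^*$ is independent of $S$, we have $S(z^*,z^*)\ge-\sigma^2$ outside an
event of probability $Ce^{-c\sigma^4}$. In that case $U\ge Z(z^*)-\sigma^2$. If
$j=\lfloor X\rfloor$ and $|Y-X|\le\ell-1$, then $U\le Z(j)+\Delta_j$, and so
\begin{equation}\label{nearmax}
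\max_{[-n,n]}Z\le Z(j)+\Delta_j+\sigma^2 .
\end{equation}
Inequality \eqref{nearmax} also holds for $j=\lfloor z^*\rfloor$. It implies that
$Z-Z(j+\ell)$ on $[j+\ell,n]$ and $Z-Z(j-\ell)$ on $[-n,j-\ell]$ stay below
$2\Delta_j+\sigma^2$. These two Brownian motions are independent of each other and
of $(A_j,\Delta_j)$. A Brownian motion stays below a level $h>0$ during a time
$(u-\ell)_+$ with probability at most $C(h+\sqrt\ell)/\sqrt{u+1}$, for any $u\ge0$.
Therefore
\[
\sum_{|j|\le n}\Q\big(A_j,\ \eqref{nearmax}\text{ holds}\big)\le
C\,\E_\Q\big[(\Delta_0+\sigma^2+\sqrt\ell)^2;A_0\big]
\sum_{|j|\le n}\frac1{\sqrt{(n-j+1)(n+j+1)}} .
\]
The last sum is bounded. H\"older's inequality and \eqref{Delta} finish the proof.
\end{proof}

\begin{proposition}\label{prop-tail}
The following estimates hold uniformly in $n$.
\begin{enumerate}
\item[(a)] For $\sigma\ge1$,
\[
\Q\big(|Y-X|>\sigma\ \text{ or }\ |S(X,Y)|>\sigma^2\ \text{ or }\
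U>Z(z^*)+\sigma^2\big)\le Ce^{-c\sigma^3}.
\]
\item[(b)] For fixed $K,\delta>0$, the $\Q$-probability that $F$ or $G$ oscillates
by more than $\delta\sigma^2$ on $[z^*-K\sigma,z^*+K\sigma]$ tends to $0$ as
$\sigma\to\infty$.
\item[(c)] For every closed $\mathcal C\subset\R^2$,
\[
\limsup_{\sigma\to\infty}\sigma^{-3}\log\sup_n
\Q\Big(\Big(\frac{Y-X}{\sigma},\frac{S(X,Y)}{\sigma^2}\Big)\in\mathcal C\Big)
\le-\inf_{\mathcal C}J .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $j=\lfloor X\rfloor$.

(a) Let $m\ge1$ be an integer and take $\ell=m+2$. If $m\le|Y-X|<m+1$, then
comparing $(X,Y)$ with $(X,X)$ gives
\[
m^2\le G(Y)-G(X)+\wS(X,Y)-\wS(X,X)\le\Delta_j .
\]
By Lemma~\ref{lem-sample} with $\sigma=m$, and \eqref{Delta}, this has probability
at most $Ce^{-cm^3}$. Summing over $m$ gives $\Q(|Y-X|>\sigma/2)\le Ce^{-c\sigma^3}$.
Now take $\ell=\sigma+1$. If $|Y-X|\le\sigma/2$, then
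\[
|S(X,Y)|\le\sigma^2/4+\Delta_j,\qquad U-Z(z^*)\le U-Z(X)\le\Delta_j .
\]
The other two events in (a) thus force $\Delta_j\ge3\sigma^2/4$, and
Lemma~\ref{lem-sample} and \eqref{Delta} apply again.

(b) Use the second bound of Lemma~\ref{lem-sample} with $\ell=K\sigma+2$ and
$A_0=\{\Delta_0>\delta\sigma^2\}$.

(c) By (a) we may assume that $\mathcal C$ is compact. It then suffices to prove,
for each $(x,w)\in\R^2$, that
\begin{equation}\label{local}
\lim_{\delta\to0}\limsup_{\sigma\to\infty}\sigma^{-3}\log\sup_n\Q(E_\delta)\le-J(x,w),
\end{equation}
where $E_\delta=\{|Y-X-x\sigma|\le\delta\sigma,\ |S(X,Y)-w\sigma^2|\le\delta\sigma^2\}$.
By symmetry let $x\ge0$. Take $\delta<1$ and $\ell=(x+1)\sigma+2$. Below, $\sigma$
is large and $C$ may depend on $(x,w)$.

Let $B_j$ be the event that $\wS<-\delta\sigma^2$ somewhere in $[j-\ell,j+\ell]^2$,
or that $F$ or $G$ oscillates by more than $\delta\sigma^2$ on some unit
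subinterval of $[j-\ell,j+\ell]$. Then $\Q(B_0)\le C\ell^2e^{-c\delta^2\sigma^4}$,
so by Lemma~\ref{lem-sample} we may discard $E_\delta\cap B_j$. On $E_\delta$,
\[
|\wS(X,Y)-(w+x^2)\sigma^2|\le C\delta\sigma^2 .
\]
If $w<-x^2$ and $\delta$ is small, this gives $E_\delta\subset B_j$, and
\eqref{local} follows. Otherwise, with $r$ and $\mu$ as in \eqref{defJ},
\begin{equation}\label{cost1}
\sup_{[j-\ell,j+\ell]^2}\wS\ge(r^2-C\delta)\sigma^2 .
\end{equation}
When $\mu=0$, \eqref{local} follows from \eqref{cost1}, \eqref{sheet} and
Lemma~\ref{lem-sample}, on letting $\theta\to0$.

Suppose that $\mu>0$, so that $x=\mu+r$ and $-w=\mu^2+2\mu r$, and let $\delta<x$.
Put $m=\lfloor Y\rfloor-j$ and $\beta=m\wedge\mu\sigma$. Then $|m-x\sigma|$ and
$|\beta-\mu\sigma|$ are at most $\delta\sigma+1$. For $0\le u\le\beta$ we compare
$(X,Y)$ with $(X,j+u)$ and with $(j+m-u,Y)$, both of which lie in $[-n,n]^2$. On
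$E_\delta\setminus B_j$ this yields
\[
\min\big\{G(j+m)-G(j+u),\ F(j)-F(j+m-u)\big\}\ge-w\sigma^2-u^2-C\delta\sigma^2 .
\]
Set $\nu=-w\mu-\mu^3/3=2\mu^2r+\frac23\mu^3$. Integration over $u$ gives
\begin{equation}\label{cost2}
\begin{split}
\int_0^\beta\big(G(j+m)-G(j+u)\big)\dd u&\ge(\nu-C\delta)\sigma^3,\\
\int_0^\beta\big(F(j)-F(j+m-u)\big)\dd u&\ge(\nu-C\delta)\sigma^3 .
\end{split}
\end{equation}
For deterministic $j$ and $m$, each integral is a centered Gaussian variable of
variance
\[
2\int_0^m(u\wedge\beta)^2\dd u=2\beta^2m-\tfrac43\beta^3\le(\nu+C\delta)\sigma^3 .
\]
The three events in \eqref{cost1} and \eqref{cost2} are independent, and there are
$O(\sigma)$ possible values of $m$. Let $A_j$ be the union over these $m$ of their
intersection. Then
\[
\lim_{\delta\to0}\limsup_{\sigma\to\infty}\sigma^{-3}\log\Q(A_0)
\le-\Big(\frac43r^3+\frac\nu2+\frac\nu2\Big)=-J(x,w).
\]
Lemma~\ref{lem-sample} with $\theta\to0$ gives \eqref{local}.
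\end{proof}

By \eqref{PQ} and part (a), the processes $\Pi\mathbf 1_{\Omega_M}$ and
$W\mathbf 1_{\Omega_M}$ satisfy the hypothesis of (P5), with $(H,\alpha)=(2/3,3)$
and $(1/3,3/2)$ respectively. Thus for every interval $I\subset[a,b]$ and every
$\sigma>0$,
\begin{equation}\label{osc}
\P\Big(\Omega_M\cap\Big\{\osc_I\Pi>\sigma|I|^{2/3}\ \text{ or }\
\osc_IW>\sigma^2|I|^{1/3}\Big\}\Big)\le Ce^{-c\sigma^3}.
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm-lil}.}\label{sec-up}
Let $t\in(a,b)$, and let $O$ be a bounded open set containing $\cK$. The infimum
of $J$ outside $O$ exceeds $1$. We apply \eqref{PQ} and
Proposition~\ref{prop-tail}(c) with $\sigma=\LL(v-u)^{1/3}$. There is $\eta>0$ such
that, for all sufficiently short intervals $[u,v]\subset[a,b]$,
\begin{equation}\label{BC}
\P\big(\Omega_M\cap\{N(u,v)\notin O\}\big)\le\Big(\log\frac1{v-u}\Big)^{-1-\eta}.
\end{equation}
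Fix an integer $m\ge4$ and consider the grids
$T_k=\{t+i2^{-k}/m:\ i\in\Z,\ |i|\le m\}$. By \eqref{BC}, \eqref{osc} and the
Borel--Cantelli lemma, almost surely on $\Omega_M$ the following two statements
hold for all large $k$. First, $N(u',v')\in O$ for all $u',v'\in T_k$ with
$v'-u'\ge2^{-k-1}$. Second, between consecutive points of $T_k$ the oscillations
of $\Pi$ and $W$ are at most
\[
C(2^{-k}/m)^{2/3}(\log k)^{1/3}\qquad\text{and}\qquad C(2^{-k}/m)^{1/3}(\log k)^{2/3},
\]
with $C$ independent of $m$.

Given $u\le t\le v$ with $2^{-k-1}<v-u\le2^{-k}$, round $u$ down to $u'\in T_k$ and
$v$ up to $v'\in T_k$. Then $1\le(v'-u')/(v-u)\le1+4/m$. It follows that
$|N(u,v)-N(u',v')|\le C_O\,m^{-1/3}$ for large $k$, with $C_O$ independent of $m$.
Letting $m\to\infty$ and shrinking $O$, we conclude that $N(u,v)$ remains bounded
and has all its limit points in $\cK$. \qed

\subsection{A planted path.}
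The bound $J$ was obtained from the Brownian behaviour of $F$ and $G$. We now
realize the same cost inside the landscape, over a longer time interval. The
notation is that of (P4).

\begin{lemma}\label{lem-plant}
Let $w\ge-x^2$ and $\eta>0$. There are $R\ge1$, a Lipschitz function $\gamma$ and a
bounded function $\rho\ge0$ on $[-R,R+1]$, and a constant $C_0$, such that
$\gamma(s)=xs$ on $[0,1]$ and
\begin{enumerate}
\item[(i)] $\frac43\int\rho^{3/2}\le J(x,w)+\eta$;
\item[(ii)] $\Gamma:=\wt(\gamma)\ge2$ and $|D(0,0;x,1)-w|\le\eta$;
\item[(iii)] if $0<\delta<1$, every path $\pi$ on $[-R,R+1]$ with
$\wt(\pi)\ge\Gamma-\delta$ satisfies $\sup|\pi-\gamma|\le C_0\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection assume $x\ge0$. We first define $\gamma$ on $\R$. On $[0,1]$ let
$\gamma(s)=xs$. If $w\ge0$, let $\gamma=x$ on $[1,\infty)$. If $w<0$, put
$s_*=1+2r/\mu=|w|/\mu^2$ and
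\[
\gamma(s)=x+\frac\mu2(s-1)\quad(1\le s\le s_*),\qquad
\gamma(s)=\sqrt{|w|s}\quad(s\ge s_*).
\]
The linear piece is tangent to $\sqrt{|w|s}$ at $s_*$. So on $[1,\infty)$ the
function $\gamma$ is concave and $\gamma(s)\ge\sqrt{|w|s}$. For $s<0$ let
$\gamma(s)=x-\gamma(1-s)$.

Let $\rho_0=r^2$ on $[0,1]$ and $\rho_0=\gamma'^2$ elsewhere. Then
$\rho_0-\gamma'^2=w\mathbf 1_{[0,1]}$. Moreover
$\int_1^\infty\gamma'^3=(3\mu^2r+\mu^3)/4$, and hence
\begin{equation}\label{costJ}
\frac43\int_\R\rho_0^{3/2}=J(x,w).
\end{equation}

We claim that for all $s<t$,
\begin{equation}\label{chord}
-\frac{(\gamma(t)-\gamma(s))^2}{t-s}\le w\Leb([s,t]\cap[0,1]).
\end{equation}
This is clear if $w\ge0$ or if $(s,t)$ misses $[0,1]$. If $[s,t]\subset[0,1]$ it
follows from $w\ge-x^2$. Let $w<0$. If $0\le s<1\le t$, concavity gives
\[
\gamma(t)-\gamma(s)\ge(1-s)\,\gamma\Big(1+\frac{t-1}{1-s}\Big)\ge\sqrt{|w|(t-s)(1-s)} .
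\]
The case $s\le0<t\le1$ is symmetric. If $s\le0$ and $t\ge1$, concavity gives
\[
\gamma(t)-\gamma(s)=\gamma(t)+\gamma(1-s)-\gamma(1)\ge\gamma(t-s)\ge\sqrt{|w|(t-s)} .
\]
This proves \eqref{chord}.

Now restrict $\gamma$ to $[-R,R+1]$, and set $\kappa=(1+|w|)/R$ and
$\rho=\rho_0+\kappa$. Since $\kappa(2R+1)^{2/3}\to0$ as $R\to\infty$, Minkowski's
inequality and \eqref{costJ} give (i) for large $R$. We also take $R$ so large that
$\kappa\le\eta$. Note that $\Gamma=w+\kappa(2R+1)\ge2$.

Let $\pi$ be a path on $[-R,R+1]$. If it never meets $\gamma$, then
$\wt(\pi)\le0$. Otherwise let $s$ and $t$ be the first and last contact times. On
the contact set $\pi'=\gamma'$ almost everywhere. On each complementary interval
inside $[s,t]$ we use the Cauchy--Schwarz inequality and \eqref{chord}. This gives
\[
\wt(\pi)\le w\Leb([s,t]\cap[0,1])+\kappa\Leb\{\pi=\gamma\}.
\]
If $[s,t]$ does not contain $[0,1]$, the right side is at most
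$w_++\kappa(R+1)\le\Gamma-1$. If it does, the right side equals
$\Gamma-\kappa\Leb\{\pi\ne\gamma\}$. Thus $\gamma$ has maximal weight. So does its
restriction to $[0,1]$ among paths with the same endpoints, whence
$D(0,0;x,1)=w+\kappa$. This proves (ii).

If $\wt(\pi)\ge\Gamma-\delta$ with $\delta<1$, then
$\Leb\{\pi\ne\gamma\}\le\delta/\kappa$ and $\int\pi'^2\le\int\rho$. Every time is
then within $\delta/\kappa$ of a contact time, and the Cauchy--Schwarz inequality
gives (iii).
\end{proof}

We also need to know that a planted path does not produce competitors far away.

\begin{lemma}\label{lem-mix}
Let $s_0<\dots<s_4$, $T=s_4-s_0$ and $\ell>0$. Let the event $A$ be determined by
the values $\cL(x,s_{i-1};y,s_i)$ with $|x|,|y|\le\ell$ and $1\le i\le4$. Let $B$
be determined by the values $\cL(x,s_0;y,s_4)$ with $x,y\ge3\ell$ or
$x,y\le-3\ell$. Then, with absolute constants $C$ and $c_0>0$,
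\[
|\P(A\cap B)-\P(A)\P(B)|\le Ce^{-c_0\ell^3/T^2}.
\]
\end{lemma}

Spatial mixing estimates of this type are due to Dauvergne \cite{Dau2} and to
Himwich and Parekh \cite{HP}. The form stated here is verified in the Appendix.

\subsection{Proof of the lower bound in Theorem~\ref{thm-lil}.}
Let $t\in(a,b)$, and fix $(x,w)$ and $\eta>0$ with $J(x,w)+\eta<1$. We show that
almost surely on $\Omega_M$,
\begin{equation}\label{goal}
\liminf_{h\downarrow0}|N(t,t+h)-(x,w)|\le2\eta .
\end{equation}
This suffices, because $\{J<1\}$ is dense in $\cK$ by homogeneity and a set of limit
points is closed.

\smallskip
\emph{Step 1: Rescaling.} Take $R,\gamma,\rho,\Gamma,C_0$ from
Lemma~\ref{lem-plant} and let $T=2R+1$. Fix $K_0$ such that
\[
K_0\ge\sup|\gamma|,\qquad K_0\ge5(R+1)^{2/3},\qquad c_0K_0^3\ge2T^2 .
\]
Let $0<\delta<1/15$ and $0<\tau<1/2$ satisfy $2\tau\sup\rho\le\delta$. Both will be
taken small at the end. Put
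\[
(s_0,\dots,s_4)=(-R,-\tau,\tau,1,R+1),\qquad
\e_k=\Big(\frac\tau{R+1}\Big)^k,\qquad\sigma_k=\LL(\e_k)^{1/3}.
\]
Then $\sigma_k^3=\log k+O(1)$. We consider only $k$ so large that
$I_k=[t-R\e_k,t+(R+1)\e_k]$ lies in $[a,b]$. Let $\cG_k$ be generated by the
restrictions of $\cL$ to the times before $I_k$ and to the times after $I_k$. These
$\sigma$-fields increase with $k$.

Apply the notation of Section~\ref{sec-one} to the interval $I_k$, and let
$z_k=(T\e_k)^{2/3}z^*$. This is our prediction for the position of $\Pi$, and it
is $\cG_k$-measurable. With $\phi_k(y)=z_k+\e_k^{2/3}\sigma_ky$ and
$d_k=\e_k^{1/3}\sigma_k^2$, define for $-R\le s<u\le R+1$
\begin{align*}
D_k(y,s;z,u)&=d_k^{-1}\cL(\phi_k(y),t+\e_ks;\phi_k(z),t+\e_ku),\\
F_k(y)&=d_k^{-1}\big(\cL(\bp;\phi_k(y),t+\e_ks_0)-\cL(\bp;z_k,t+\e_ks_0)\big),\\
G_k(y)&=d_k^{-1}\big(\cL(\phi_k(y),t+\e_ks_4;\bq)-\cL(z_k,t+\e_ks_4;\bq)\big),\\
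\pi_k(s)&=\phi_k^{-1}(\Pi(t+\e_ks)).
\end{align*}
The functions $F_k$ and $G_k$ are $\cG_k$-measurable. By (P1), $D_k$ is independent
of $\cG_k$ and has the law of $\cL^{\sigma_k}$ restricted to the times $[-R,R+1]$.

\smallskip
\emph{Step 2: Independent trials.} For $K>0$ let $A_k(K)$ be the event that
\[
|D_k(y,s_{i-1};z,s_i)-D(y,s_{i-1};z,s_i)|<\delta\qquad
\text{for all }|y|,|z|\le K\text{ and }i=1,3,4 .
\]
The time interval $(s_1,s_2)$ is not used, and $I_{k+1}$ lies in
$[t-\tau\e_k,t+\tau\e_k]$. Hence $A_k(K)$ belongs to $\cG_{k+1}$, and it is
independent of $\cG_k$. Fix $\zeta$ with $J(x,w)+\eta<\zeta<1$. By (P4), for each
fixed $K$ and all large $k$,
\begin{equation}\label{pk}
p_k(K):=\P(A_k(K))\ge e^{-\zeta\sigma_k^3}\ge c_\tau k^{-\zeta}.
\end{equation}

By \eqref{PQ} and Proposition~\ref{prop-tail}(a), applied to $I_k$, there is
$c_1>0$ such that
\begin{equation}\label{gain}
\P\big(U>Z(z^*)+\tfrac12T^{-1/3}\sigma_k^2\big)\le Ce^{-c_1\sigma_k^3}.
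\end{equation}
Fix an integer $m>1/c_1$ and put $\bar K=4^mK_0$. For large $k$ we have
$p_k(K_0)\le1$ and $p_k(\bar K)\ge e^{-\sigma_k^3}$. By the pigeonhole principle
there is a deterministic $K_k\in\{K_0,4K_0,\dots,4^{m-1}K_0\}$ with
\begin{equation}\label{pigeon}
p_k(K_k)\le e^{\sigma_k^3/m}\,p_k(4K_k).
\end{equation}
Set $A_k=A_k(4K_k)$. For large $k$ these events are independent, and
$\sum_k\P(A_k)=\infty$ by \eqref{pk}.

\smallskip
\emph{Step 3: Three obstructions.} Let $\mathcal R_k$ be the set of pairs $(y,z)$
such that $|\phi_k(y)|,|\phi_k(z)|\le M$ and either $y,z\ge3K_k$ or $y,z\le-3K_k$.
Define
\begin{align*}
B^1_k&=\Big\{\sup_{|y|\le\bar K}\big(|F_k(y)|\vee|G_k(y)|\big)>\delta\Big\},\\
B^2_k&=\Big\{\sup_{|y|,|z|\le\bar K}\Big|D_k(y,-\tau;z,\tau)+\frac{(y-z)^2}{2\tau}\Big|>\delta\Big\},\\
B^3_k&=\Big\{\sup_{(y,z)\in\mathcal R_k}\big(F_k(y)+D_k(y,s_0;z,s_4)+G_k(z)\big)>\tfrac12\Big\},
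\end{align*}
and let $B_k$ be their union. We claim that
\begin{equation}\label{rare}
\P(A_k\cap B_k)=o(\P(A_k)).
\end{equation}

The event $B_k^1$ belongs to $\cG_k$, so it is independent of $A_k$. Its probability
tends to $0$ by \eqref{PQ} and Proposition~\ref{prop-tail}(b). Here \eqref{PQ}
applies because $\sigma_k=o(n)$. The event $B^2_k$ is independent of $A_k$ by (P1),
and its probability tends to $0$ by \eqref{sheet} and scaling.

The event $B_k^3$ is contained in the event in \eqref{gain}. Conditionally on
$\cG_k$, we apply Lemma~\ref{lem-mix} with $\ell=K_k\sigma_k$ to $A_k(K_k)$ and
$B^3_k$. Since $A_k\subset A_k(K_k)$, we obtain from \eqref{gain} and \eqref{pigeon}
\[
\P(A_k\cap B^3_k)\le p_k(K_k)\,\P(B_k^3)+Ce^{-2\sigma_k^3}
\le Ce^{-(c_1-1/m)\sigma_k^3}\,\P(A_k)+Ce^{-2\sigma_k^3}.
\]
In view of \eqref{pk}, this proves \eqref{rare}.

Let $\Sigma_l=\sum_{k\le l}\P(A_k)$. By independence,
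$\Sigma_l^{-1}\sum_{k\le l}\mathbf 1_{A_k}\to1$ in probability. By \eqref{rare},
$\Sigma_l^{-1}\sum_{k\le l}\mathbf 1_{A_k\cap B_k}\to0$ in mean. So the increasing
sequence $\sum_{k\le l}\mathbf 1_{A_k\setminus B_k}$ tends to infinity in
probability, and hence almost surely. Thus $A_k\setminus B_k$ occurs infinitely
often.

\smallskip
\emph{Step 4: The geodesic follows the planted path.} Both coordinates of any point
of $\cK$ are smaller than $2$ in absolute value. By Section~\ref{sec-up}, almost
surely for all large $k$,
\begin{equation}\label{confine}
\osc_{[-R,R+1]}\pi_k\le K_0,\qquad |\pi_k(\tau)-\pi_k(0)|\le2\tau^{2/3},\qquad
|D_k(\pi_k(0),0;\pi_k(\tau),\tau)|\le2\tau^{1/3}.
\end{equation}
Consider such a $k$, and suppose that $\Omega_M$ and $A_k\setminus B_k$ occur. For
$\mathbf y=(y_0,\dots,y_4)\in\R^5$ put
\[
V_k(\mathbf y)=F_k(y_0)+\sum_{i=1}^4D_k(y_{i-1},s_{i-1};y_i,s_i)+G_k(y_4),\qquad
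V(\mathbf y)=\sum_{i=1}^4D(y_{i-1},s_{i-1};y_i,s_i).
\]
The definition of $D$ gives
$0\le D(y,-\tau;z,\tau)+(y-z)^2/(2\tau)\le2\tau\sup\rho\le\delta$. On
$A_k\setminus(B^1_k\cup B_k^2)$ we therefore have
\begin{equation}\label{close}
|V_k-V|\le7\delta\qquad\text{on }[-4K_k,4K_k]^5 .
\end{equation}

By \eqref{comp}, the vector $\mathbf y^*=(\pi_k(s_i))_{i}$ maximizes $V_k$ on
$\R^5$. Comparison with $(\gamma(s_i))_i$ gives
\[
F_k(y_0^*)+D_k(y_0^*,s_0;y_4^*,s_4)+G_k(y_4^*)=V_k(\mathbf y^*)\ge\Gamma-7\delta>\tfrac12 .
\]
As $B^3_k$ fails, $(y_0^*,y_4^*)\notin\mathcal R_k$. Together with the first bound in
\eqref{confine}, this shows that $\mathbf y^*\in[-4K_k,4K_k]^5$. Now \eqref{close}
gives $V(\mathbf y^*)\ge\Gamma-14\delta$. There is thus a path through the five
points $(y_i^*,s_i)$ whose weight is at least $\Gamma-15\delta$, and
Lemma~\ref{lem-plant}(iii) yields
\[
|\pi_k(\tau)-x\tau|\le C_0\sqrt{15\delta},\qquad|\pi_k(1)-x|\le C_0\sqrt{15\delta}.
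\]
Moreover, on $A_k$,
\[
|D_k(\pi_k(\tau),\tau;\pi_k(1),1)-D(\pi_k(\tau),\tau;\pi_k(1),1)|<\delta .
\]
Finally, $N(t,t+\e_k)$ is the pair
\[
\big(\pi_k(1)-\pi_k(0),\ D_k(\pi_k(0),0;\pi_k(\tau),\tau)+D_k(\pi_k(\tau),\tau;\pi_k(1),1)\big).
\]
Neither $C_0$ nor $D$ depends on $\delta$ or $\tau$, and $D$ is continuous at
$(0,0;x,1)$. By \eqref{confine}, if $\delta$ and $\tau$ were chosen small enough,
this pair lies within $\eta$ of $(x,D(0,0;x,1))$. Lemma~\ref{lem-plant}(ii) now
gives \eqref{goal}. The three explicit limits in Theorem~\ref{thm-lil} follow from
Remark~\ref{rem-const}. \qed

\section{Proofs of Theorem~\ref{thm-var} and Corollary~\ref{cor-all}.}\label{sec3}

The next proposition isolates the argument used for Hermite processes in
\cite[Sections 2 and 3]{BW}. Its lower bound is the Vitali covering argument of
Marcinkiewicz and Taylor. We include the proof, since it is here that the supremum
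over all partitions is controlled.

\begin{proposition}\label{prop-count}
Let $0<H<1$ and $\alpha>0$. Let $\xi$ be a continuous process on $[a,b]$ such that
$\P(\osc_I\xi>\lambda|I|^H)\le Ce^{-c\lambda^\alpha}$ for all intervals
$I\subset[a,b]$ and all $\lambda>0$. Put
\[
\Xi(h)=h^H\LL(h)^{1/\alpha},\qquad \Phi_0(x)=x^{1/H}\LL(x)^{-1/(\alpha H)},\qquad
\Lambda(t)=\limsup_{\substack{u\le t\le v\\ v-u\to0}}\frac{|\xi(v)-\xi(u)|}{\Xi(v-u)} .
\]
Let $\lambda_0\in(0,\infty)$. Then
$\cV^*_{\Phi_0}(\xi;[a,b])=\lambda_0^{1/H}(b-a)$ almost surely on the event that
$\Lambda=\lambda_0$ almost everywhere.
\end{proposition}

\begin{proof}
The function $\Phi_0$ is increasing, $\Phi_0(x)\le x^{1/H}$, and for each $\lambda>0$,
\begin{equation}\label{inverse}
\Phi_0(\lambda\Xi(h))\sim\lambda^{1/H}h\qquad\text{as }h\to0 .
\end{equation}
For $m\ge2$ we call the intervals $[(j-1)2^{-m},(j+1)2^{-m}]\cap[a,b]$, $j\in\Z$, the
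cells of level $m$. Let $Z_m$ be the number of cells of level $m$ that are
\emph{exceptional}, in the sense that $\xi$ oscillates on them by more than
$K2^{-mH}(\log m)^{1/\alpha}$. Choose $K>\lambda_0$ large. Then
$\E Z_m\le C2^mm^{-2-1/(\alpha H)}$, so that
\begin{equation}\label{count}
\sum_{m\ge2}2^{-m}m^{1/(\alpha H)}Z_m<\infty\qquad\text{a.s.}
\end{equation}
By the Borel--Cantelli lemma, almost surely for all large $m$, the oscillation of
$\xi$ on every cell of level $m$ is at most $K2^{-mH}m^{1/\alpha}$. Fix a sample path
with these two properties and with $\Lambda=\lambda_0$ almost everywhere, and let
$0<\eta<\lambda_0$.

\smallskip
\emph{The upper bound.} Let $|P|\le\delta=2^{-m_0}$ with $m_0$ large. Divide the
intervals $[u,v]$ of $P$ into three classes, according as
$|\xi(v)-\xi(u)|/\Xi(v-u)$ lies in $[0,\lambda_0+\eta]$, in $(\lambda_0+\eta,4K]$, or
in $(4K,\infty)$.

By \eqref{inverse}, the first class contributes at most
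$(\lambda_0+2\eta)^{1/H}(b-a)$ to $v_{\Phi_0}(\xi,P)$.

Let $E_\delta$ be the union of all intervals $[u,v]\subset[a,b]$ with
$0<v-u\le\delta$ and $|\xi(v)-\xi(u)|>(\lambda_0+\eta)\Xi(v-u)$. As $\delta\to0$,
these sets decrease to a subset of the null set $\{\Lambda\ge\lambda_0+\eta\}$. The
second class is contained in $E_\delta$, so it contributes at most
$(5K)^{1/H}\Leb(E_\delta)$, which tends to $0$.

An interval of the third class with $2^{-m-1}<v-u\le2^{-m}$ lies in a cell of level
$m$, and this cell is exceptional. A cell contains at most four such intervals. The
third class therefore contributes at most
\[
4K^{1/H}\sum_{m\ge m_0}2^{-m}m^{1/(\alpha H)}Z_m ,
\]
which tends to $0$ by \eqref{count}. None of the three bounds depends on $P$. Hence
$\cV^*_{\Phi_0}(\xi;[a,b])\le(\lambda_0+2\eta)^{1/H}(b-a)$.

\smallskip
\emph{The lower bound.} The intervals $[u,v]\subset[a,b]$ with $0<v-u\le\delta$ and
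$|\xi(v)-\xi(u)|\ge(\lambda_0-\eta)\Xi(v-u)$ form a Vitali cover of almost all of
$[a,b]$. Select finitely many disjoint ones of total length at least $b-a-\eta$, and
complete them to a partition of mesh at most $\delta$. By \eqref{inverse},
$\cV^*_{\Phi_0}(\xi;[a,b])\ge(\lambda_0-\eta)^{1/H}(b-a-\eta)$. It remains to let
$\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-var}.}
Fix $[a,b]\subset(t_-,t_+)$ and $M\ge1$. By \eqref{osc},
Proposition~\ref{prop-count} applies to $\Pi\mathbf 1_{\Omega_M}$ with
$(H,\alpha)=(2/3,3)$, for which $\Phi_0=\Phi$. It also applies to
$W\mathbf 1_{\Omega_M}$ with $(H,\alpha)=(1/3,3/2)$, for which $\Phi_0=\Psi$. By
Theorem~\ref{thm-lil}, Remark~\ref{rem-const} and Fubini's theorem, almost surely on
$\Omega_M$ the function $\Lambda$ equals almost everywhere $2^{1/3}$ in the first case
and $((9+6\sqrt3)/8)^{1/3}$ in the second. Letting $M\to\infty$ gives \eqref{main} for
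all rational $a,b$. The limiting variation increases with the interval, so
\eqref{main} holds for all $a,b$ simultaneously.

Choose $\delta$ with $\sup_{|P|\le\delta}v_\Phi(\Pi,P)<\infty$. Any partition has at
most $(b-a)/\delta$ intervals longer than $\delta$, and $\Pi$ is bounded. Hence
$\cV_\Phi(\Pi;[a,b])<\infty$. If $\tilde\Phi/\Phi\to\infty$ at $0$, the uniform
continuity of $\Pi$ shows that $\cV_{\tilde\Phi}(\Pi;[a,b])\ge K\cV^*_\Phi(\Pi;[a,b])$
for every $K$, so the left side is infinite. The argument for $W$ is the same. \qed

\subsection{Proof of Corollary~\ref{cor-all}.}
By results of Bhatia \cite{Bh} and Dauvergne \cite{Dau3}, the following holds almost
surely. For every geodesic $\pi$ and every compact interval $I$ in the interior of
its time span, $\pi$ coincides on $I$ with the geodesic between two points with
rational coordinates. Take $I$ containing $[a,b]$ in its interior. The two weight
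functions differ by a constant on $I$, and Theorem~\ref{thm-var} holds simultaneously
for the countably many pairs of rational endpoints. \qed

\appendix
\section{Proof of Lemma~\ref{lem-mix}.}

We use the following theorem of Dauvergne and Vir\'ag \cite{DV}. After an affine
change of coordinates, centering and scaling, the passage times $\cL_n$ of last
passage percolation on $\Z^2$ with independent exponential weights converge in law to
$\cL$, uniformly on compact sets. Jointly with this, the geodesics between finitely
many fixed pairs of points converge to the corresponding geodesics of $\cL$ in the
Hausdorff distance.

Consider the ten discrete geodesics from $(\pm\ell,s_{i-1})$ to $(\pm\ell,s_i)$,
$1\le i\le4$, and from $(\pm3\ell,s_0)$ to $(\pm3\ell,s_4)$. Let $E_n$ be the event that
one of them reaches a spatial distance of at least $\ell/2$ from its starting point. By
the convergence of geodesics, (P3) and scaling,
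\[
\limsup_{n\to\infty}\P(E_n)\le Ce^{-c_0\ell^3/T^2}.
\]

Let $\varphi$ and $\psi$ be continuous functions with values in $[0,1]$, each depending
on finitely many passage times, of the kinds allowed for $A$ and for $B$ respectively.
Geodesics with ordered endpoints are ordered. So, outside $E_n$, the geodesics that
realize the arguments of $\varphi$ stay in $\{|x|<2\ell\}$, and those that realize the
arguments of $\psi$ stay in $\{|x|>2\ell\}$. Define $\varphi_n$ and $\psi_n$ by
evaluating $\varphi$ and $\psi$ at the passage times over paths confined to these two
regions. They depend on disjoint sets of weights and are therefore independent. Outside
$E_n$ they equal $\varphi(\cL_n)$ and $\psi(\cL_n)$. Consequently
\[
\big|\E[\varphi(\cL_n)\psi(\cL_n)]-\E\varphi(\cL_n)\,\E\psi(\cL_n)\big|\le3\P(E_n).
\]
Letting $n\to\infty$ bounds the covariance of $\varphi(\cL)$ and $\psi(\cL)$ by
$3Ce^{-c_0\ell^3/T^2}$. The indicators of $A$ and $B$ are limits in $L^1$ of such
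functions, and the lemma follows. \qed

\end{document}
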